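# Resonance Relations between Logarithmic Forms and Submodules of $\widehat{\mathfrak g}$ Verma Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** At resonant values of parameters, new relations appear between the twisted cohomology classes of logarithmic forms on configuration spaces. Schechtman, Terao and Varchenko suggested that these relations correspond to singular vectors in Verma modules over an affine Lie algebra $\widehat{\mathfrak g}$. We prove two theorems establishing this correspondence in both directions, for any simple Lie algebra $\mathfrak g$ and any number of integration variables. At irrational level, under a sign condition on the resonances, the relations are exactly those given by the maximal submodules of the Verma modules. In that case the coinvariants of irreducible modules are identified with the image of compactly supported cohomology. At any shifted level $\kappa\notin\mathbb Q_{\le0}$, for arbitrary weights at the finite points and a non-resonant weight at infinity, the relations are exactly those given by the kernels of the maps from twisted Verma modules to Wakimoto modules.

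*Key words:* twisted de Rham complex; logarithmic differential forms; singular vectors; Wakimoto modules; conformal blocks

## 1 Introduction

We compare two kinds of relations in the space of coinvariants of a tensor product of $\widehat{\mathfrak g}$ Verma modules. By [SV1], an element of this space defines a logarithmic form on a configuration space. A relation of the first kind is an element whose form is exact in the twisted de Rham complex of the master function. A relation of the second kind is an element coming from a proper submodule of one of the Verma modules.

In [STV] it was found that resonance conditions for the de Rham complex coincide with Kac–Kazhdan reducibility conditions, and it was suggested that cohomological relations correspond to singular vectors. The introduction to [SV2] adds that the correspondence should in some sense be one-to-one.

Several cases are known. The relation attached to the simplest singular vector at infinity was obtained in [FSV]. For $\mathfrak{sl}_2$ and one integration variable, the relations were matched in [SV2, SlV] with a part of the Malikov–Feigin–Fuchs vectors [MFF]. Singular vectors of the finite-dimensional algebra $\mathfrak g$ are treated in [SV1, KV]. The invariants of finite-dimensional $\mathfrak g$-modules are described topologically in [L, BBM].

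This paper treats arbitrary $\mathfrak g$, any number of variables, and complex weights. The main point is the converse: we prove that *there are no other relations*.

- Theorem 4.5 concerns irrational $\kappa$ and any number of simultaneous resonances of the signs occurring in [STV, SlV]. The relations are spanned by the maximal submodules of the Verma modules. The coinvariants of the irreducible quotients equal the image of compactly supported cohomology, and the higher Lie algebra homology vanishes.
- Theorem 4.7 allows positive rational $\kappa$ as well, and arbitrary weights at the finite points, if infinity is non-resonant. The relations are spanned by explicit submodules of twisted Verma modules.

Negative rational $\kappa$ is not covered. Neither is the integrable case, where the level is rational and all marked points are resonant.

The proofs use Wakimoto modules and screening currents [FF, ATY, FFR], and the twisting functors of [Ark, Ara]. We show that twisting does not change the homology of the Lie algebra of $\mathfrak g$-valued functions, and we use this to replace Wakimoto modules by Verma modules. Section 6 uses a $t$-structure adapted to Wakimoto modules. That idea comes from the extension of the Kazhdan–Lusztig equivalence for integral weights in [G, CF]. We do not use the results of those two papers.

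In Section 2 we define the de Rham complex and collect facts on logarithmic forms. Section 3 is about Verma and Wakimoto modules. In Section 4 we study the Lie algebra chain complex and formulate the main theorems. They are proved in Sections 5 and 6.

## 2 The de Rham complex of the master function

### 2.1 Twisted de Rham complex

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be a complex simple Lie algebra with positive roots $R_+$, simple roots $\alpha_j$, root lattice $Q$ and Chevalley generators $e_j,f_j$. We identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form in which long roots have square $2$. Let $\rho$ be the half-sum of positive roots, and define $\rho^\vee$ by $(\rho^\vee,\alpha_j)=1$. We write $\xi\le\zeta$ if $\zeta-\xi$ is a sum of simple roots. A *coweight* is a vector $\nu$ with $(\nu,Q)\subset\mathbb Z$.

Fix $\kappa\in\mathbb C^\times$, distinct points $z_1,\dots,z_n\in\mathbb C$ with $n\ge2$, weights $\lambda_1,\dots,\lambda_n\in\mathfrak h^*$, and simple roots $\alpha_{c(1)},\dots,\alpha_{c(m)}$. Put
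$$\beta=\sum_a\alpha_{c(a)},\qquad \mu=\sum_i\lambda_i-\beta,\qquad U=\mathbb C-\{z_1,\dots,z_n\}.$$
On $X=\{t\in U^m\mid t_a\ne t_b \text{ for } a\ne b\}$ we have the master function
$$\Phi=\prod_{a,i}(t_a-z_i)^{-(\lambda_i,\alpha_{c(a)})/\kappa}\prod_{a<b}(t_a-t_b)^{(\alpha_{c(a)},\alpha_{c(b)})/\kappa}$$
and the differential $\partial=d+d\log\Phi\wedge\cdot$. It preserves three algebras of forms,
$$A^\bullet\subset\Omega^\bullet\subset\Omega^\bullet(X).$$
Here $A^\bullet$ is generated by the forms $d\log(t_a-z_i)$ and $d\log(t_a-t_b)$. The algebra $\Omega^\bullet$ is generated by $A^\bullet$ and the regular forms on $U^m$. The algebra $\Omega^\bullet(X)$ consists of all regular forms on $X$. For $m=1$ the last two coincide with the complex of [SlV].

A form or a class is *skew* if the permutations of variables preserving $c$ act on it by the sign. Let $\mathcal H$ and $\mathcal H(X)$ be the skew parts of $H^m(\Omega^\bullet,\partial)$ and $H^m(\Omega^\bullet(X),\partial)$. Let $\mathcal H_c(X)$ be the compactly supported version of $\mathcal H(X)$.

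### 2.2 Resonances

In $(\mathbb P^1)^m$ blow up, in order of increasing dimension, the loci where the variables $t_a$, $a\in J$, coincide with each other, with some $z_i$, or with $\infty$. This gives a normal crossing compactification $\overline X$. If $\gamma=\sum_{a\in J}\alpha_{c(a)}$, the residues of $d\log\Phi$ along the three kinds of divisors are
$$r_0(\gamma)=\frac{(\gamma,\gamma-2\rho)}{2\kappa},\qquad r_i(\gamma)=\frac{(\gamma,\gamma-2\lambda_i-2\rho)}{2\kappa},\qquad r_\infty(\gamma)=\frac{(\gamma,\gamma+2\mu+2\rho)}{2\kappa}.$$
In this section $\gamma$ runs over $0<\gamma\le\beta$. We say that *the diagonals are non-resonant* if no $r_0(\gamma)$ is a positive integer. This holds for $\kappa\notin\mathbb Q$.

### 2.3 Logarithmic forms

Let $M$ be the tensor product of the $\mathfrak g$ Verma modules with highest weights $\lambda_i$ and generating vectors $v_i$. Let $\widetilde M$ be the same product for the Lie algebra defined without Serre relations. The Shapovalov map $S$ factors as $\widetilde M\to M\to M^*\subset\widetilde M^*$. Square brackets denote weight subspaces, and $\operatorname{Sing}$ denotes the common kernel of the $e_j$.

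For a sequence $I=(a_1,\dots,a_s)$ put
$$f_I=f_{c(a_1)}\cdots f_{c(a_s)},\qquad q_I(z)=\frac1{(t_{a_1}-t_{a_2})\cdots(t_{a_{s-1}}-t_{a_s})(t_{a_s}-z)}.$$
For $\varphi\in\widetilde M^*[\mu]$ define
$$\omega(\varphi)=\sum\langle\varphi,f_{I_1}v_1\otimes\dots\otimes f_{I_n}v_n\rangle\,q_{I_1}(z_1)\cdots q_{I_n}(z_n)\,dt_1\wedge\dots\wedge dt_m,$$
the sum being over all distributions of $\{1,\dots,m\}$ into $n$ sequences. We use three known results.

**(A)** [SV1, Section 6]. The map $\omega$ is an isomorphism onto the skew part of $A^m$. It identifies the skew part of $H^m(A^\bullet)$ with $\big(\widetilde M^*/\sum f_j\widetilde M^*\big)[\mu]$.

**(B)** [ESV, STV]. Assume that none of $r_1(\gamma),\dots,r_n(\gamma),r_\infty(\gamma)$ is a positive integer. Then $A^\bullet$ computes the hypercohomology of the complex of forms on $\overline X$ with logarithmic poles along the divisors of the first kind and arbitrary poles along the others. In particular, $H^m(A^\bullet)\to H^m(\Omega^\bullet)$ is injective. If the diagonals are non-resonant too, then $A^\bullet\subset\Omega^\bullet(X)$ is a quasi-isomorphism.

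**(C)** [BBM, Sections 1.1–1.3], [SV1, Theorem 6.6]. For all values of parameters, the natural map $\mathcal H_c(X)\to\mathcal H(X)$ is a nonzero multiple of the composition
$$\mathcal H_c(X)\longrightarrow\widetilde M[\mu]\xrightarrow{\ \omega S\ }\mathcal H(X).$$
The first arrow is the Poincaré pairing with logarithmic forms, regarded as cohomology classes for $\Phi^{-1}$.

Put $\mathcal V=(M/\mathfrak n_-M)[\mu]$. By (A) we have a map
$$\eta\colon\ \mathcal V\to\mathcal H,\qquad w\mapsto[\omega(Sw)].$$
The elements of $\ker\eta$ are the *resonance relations*. Since $M$ is free over $\mathfrak n_-$, we have $\dim\mathcal V=p(\beta)$, where
$$\sum_\gamma p(\gamma)e^\gamma=\prod_{\alpha\in R_+}(1-e^\alpha)^{1-n}.$$

**Lemma 2.1.** *If all $r_\infty(\gamma)$ are nonzero, then $\operatorname{Sing}\widetilde M[\mu]\to\operatorname{Sing}M[\mu]$ is surjective and $\operatorname{Sing}M[\mu]\to\mathcal V$ is bijective.*

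*Proof.* The assumption says that the Casimir eigenvalues for the highest weights $\mu+\gamma$ differ from the one for $\mu$. Decomposing $M$ into generalized eigenspaces of the Casimir element gives the second claim.

The Serre elements in the $e_j$ commute with all $f_j$, so they act on $\widetilde M$ by zero. Thus $\widetilde M$ is an $\mathfrak n$-module, and it suffices to show that $H^1(\mathfrak n,K)[\mu]=0$ for $K=\ker(\widetilde M\to M)$. The irreducible subquotients of $K$ are highest weight $\mathfrak g$-modules. Such a module contributes only if its highest weight is some $\mu+\gamma$ with the same Casimir eigenvalue as $\mu$. This is excluded. ∎

**Lemma 2.2.** *Let $\nu_1,\dots,\nu_n$ be coweights. Assume that for the weights $\lambda_i+\kappa\nu_i$ none of $r_1(\gamma),\dots,r_n(\gamma),r_\infty(\gamma)$ lies in $\mathbb Z_{\ge0}$. Put $g=\prod_{a,i}(t_a-z_i)^{-(\nu_i,\alpha_{c(a)})}$. Then the forms $g\,\omega(\varphi)$, $\varphi\in M^*[\mu]$, span a subspace of dimension $p(\beta)$ in $\mathcal H$. The same holds in $\mathcal H(X)$ if the diagonals are non-resonant.*

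*Proof.* The master function for the new weights is $g\Phi$, and multiplication by $g$ identifies its complexes $\Omega^\bullet$, $\Omega^\bullet(X)$ with those of $\Phi$. The space of forms $\omega(M^*[\mu])$ does not depend on the weights. So we may assume that all $\nu_i$ are zero. By (A) and (B), the span is dual to the image of $\operatorname{Sing}\widetilde M[\mu]$ in $M[\mu]$. Apply Lemma 2.1. ∎

**Lemma 2.3.** *Let $\kappa\notin\mathbb Q$. Assume that no $r_i(\gamma)$ lies in $\mathbb Z_{<0}$ and no $r_\infty(\gamma)$ lies in $\mathbb Z_{\le0}$. Then $\mathcal V$ and $\mathcal H_c(X)$ have the same image in $\mathcal H(X)$.*

*Proof.* Statement (B) applies to $\Phi^{-1}$. By (A) and Poincaré duality, the first arrow in (C) is an isomorphism onto $\operatorname{Sing}\widetilde M[\mu]$. This space maps onto $\mathcal V$ by Lemma 2.1. ∎

## 3 $\widehat{\mathfrak g}$-modules

The constructions of this section are due to [FF, Ark], see also [Ara]. We include proofs in the form needed later.

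### 3.1 Walls and alcoves

Let $\widehat{\mathfrak g}$ be $\mathfrak g[T,T^{-1}]$ extended by the central element and the derivation $T\,d/dT$. All modules are weight modules of level $k=\kappa-h^\vee$, where $h^\vee$ is the dual Coxeter number. Weights are written as $\gamma+r\delta$. For $x\in\mathfrak h_{\mathbb R}$, the *$x$-degree* of $\gamma+r\delta$ is $(\gamma,x)+r$.

A pair $(\alpha,r)\in R_+\times\mathbb Z$ defines the *wall* $(\alpha,x)+r=0$. The wall lies *below* $x$ if $(\alpha,x)+r>0$, and *above* $x$ if $(\alpha,x)+r<0$. An alcove is denoted by any of its points, and $o$ is the fundamental alcove. The walls below $o$ are those with $r\ge0$.

A *step* $x\to x'$ is a passage to an adjacent alcove through a wall lying above $x$. A sequence of steps leads from $x$ to $x'$ whenever $\lfloor(\alpha,x)\rfloor\le\lfloor(\alpha,x')\rfloor$ for all $\alpha\in R_+$: follow a generic segment.

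For a weight $\lambda$ and a wall $(\alpha,r)$ put
$$l=\frac{2\big((\lambda+\rho,\alpha)+r\kappa\big)}{(\alpha,\alpha)}.\tag{3.1}$$
The wall is *integral* for $\lambda$ if $l\in\mathbb Z$, and *resonant* if $l\in\mathbb Z_{>0}$.

### 3.2 Verma modules

For an alcove $x$, the root spaces of positive $x$-degree span a subalgebra $\widehat{\mathfrak n}^x$. Let $\mathcal O^x$ be the corresponding category $\mathcal O$, with the contragradient duality $N\mapsto N^*$.

Define $\sigma_x$ by $\sigma_o=0$ and $\sigma_{x'}=\sigma_x+\alpha+r\delta$ for a step through $(\alpha,r)$. Thus $\sigma_x$ is the difference of the affine Weyl vectors of $x$ and $o$. Its $\mathfrak h$-part is $\sum_\alpha\lfloor(\alpha,x)\rfloor\alpha$. Let $V^x(\lambda)\in\mathcal O^x$ be the Verma module with highest weight $\hat\lambda-\sigma_x$, where
$$\hat\lambda=\lambda-\frac{(\lambda,\lambda+2\rho)}{2\kappa}\,\delta .$$
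We omit the superscript $o$. The irreducible quotient of $V(\lambda)$ is $L(\lambda)$.

By [KK], the highest weight of any irreducible subquotient of $V^x(\lambda)$ is obtained from $\hat\lambda-\sigma_x$ by a chain of shifted reflections. Each of them subtracts a positive multiple of a root of $\widehat{\mathfrak n}^x$ whose wall is integral. For $\kappa\notin\mathbb Q$ these reflections generate a group isomorphic to a subgroup of the finite Weyl group, so Verma modules have finite length.

### 3.3 Twisting

Let $x\to x'$ be a step through $(\alpha,r)$, and put $e=e_\alpha T^r$. Since $\operatorname{ad}e$ is locally nilpotent, the localization $N_e=\mathbb C[e,e^{-1}]\otimes_{\mathbb C[e]}N$ of a $\widehat{\mathfrak g}$-module is again a $\widehat{\mathfrak g}$-module. If $e$ is injective on $N$, define the *twist* $\Theta N$ by the exact sequence
$$0\to N\to N_e\to\Theta N\to0.\tag{3.2}$$

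For a sequence of steps, the root vectors of the crossed walls span a nilpotent subalgebra $\mathfrak u$. All of them except the first span an ideal $\mathfrak u'\subset\mathfrak u$. If $N$ is free over $\mathfrak u$, then $\Theta N$ is free over $\mathfrak u'$. Hence a Verma module can be twisted along any sequence of steps. The result is a *twisted Verma module*. As a graded space, an iterated twist depends only on the $\mathfrak u$-module structure.

**Lemma 3.1.** *There is a homomorphism $V^{x'}(\lambda)\to\Theta V^x(\lambda)$ which is bijective on the highest weight spaces. It is an isomorphism if the wall is not resonant for $\lambda$. If the wall is resonant, then its kernel and cokernel are both isomorphic to $V^{x'}(\lambda-l\alpha)$.*

*Proof.* The module $V^x(\lambda)$ is induced from the module $\mathbb C[e]v$ over the minimal parabolic subalgebra attached to the wall. Localization commutes with this induction. The quotient $\mathbb C[e,e^{-1}]v/\mathbb C[e]v$ is the contragradient $\mathfrak{sl}_2$ Verma module of highest weight $l-1$. Induce the $\mathfrak{sl}_2$ Shapovalov map. ∎

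### 3.4 Wakimoto modules

Consider the modes $a_{\alpha,r}$, $a^*_{\alpha,r}$, $b_{h,r}$ of weights $\alpha+r\delta$, $-\alpha+r\delta$, $r\delta$, where $\alpha\in R_+$ and $h\in\mathfrak h$. Their nonzero brackets are
$$[a_{\alpha,r},a^*_{\alpha,-r}]=1,\qquad [b_{h,r},b_{h',-r}]=r\kappa(h,h').$$
By [FF], [F, Chapter 6], any smooth graded module over these modes is a $\widehat{\mathfrak g}$-module of level $k$, and
$$e_\alpha(z)=a_\alpha(z)+\sum_{\alpha'>\alpha}P^\alpha_{\alpha'}(a^*(z))\,a_{\alpha'}(z),\qquad h(z)=b_h(z)-\sum_\alpha\alpha(h):\!a^*_\alpha(z)a_\alpha(z)\!:.\tag{3.3}$$
Here $P^\alpha_{\alpha'}$ is a polynomial of weight $\alpha-\alpha'$.

Let $W^x(\lambda)$ be the Fock module whose generating vector $v$ is killed by all modes of positive $x$-degree and satisfies $b_{h,0}v=\lambda(h)v$. Let $\mathfrak a^x_+$ and $\mathfrak a^x_-$ be the parts of $(\mathfrak h\oplus\mathfrak n)[T,T^{-1}]$ of positive and negative $x$-degree.

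**Lemma 3.2.**

1. *For a step $x\to x'$ we have $\Theta W^x(\lambda)=W^{x'}(\lambda)$. With a suitable normalization of the grading, $W^x(\lambda)$ has the character of $V^x(\lambda)$.*
2. *The module $W^x(\lambda)$ is free over $\mathfrak a^x_-$ and cofree over $\mathfrak a_+^x$. The weights of its $\mathfrak a^x_+$-invariants are obtained from the highest weight by adding roots $\alpha+r\delta$ with $\alpha\in R_+$.*

*Proof.* (1) Grade by the degree at a generic point of the common face of $x$ and $x'$. Write $W^x(\lambda)=\mathbb C[a]\otimes P$, where $a=a_{\alpha,r}$ and $P$ is the algebra of polynomials in the other creation modes. Each homogeneous component of $P$ is finite-dimensional.

The space $Z=\mathbb C[a,a^{-1}]\otimes P$ is a smooth module, and $Z/W^x(\lambda)=W^{x'}(\lambda)$. By (3.3), $e=a+e'$. Each monomial of $e'$ is $(a^*_{\alpha,-r})^j$, $j\ge0$, times an operator on $P$ which preserves the degree and raises the $\mathfrak h$-weight by $(j+1)\alpha$. Hence $a^{-1}e'$ is locally nilpotent and $e$ is bijective on $Z$. Since $e$ is locally nilpotent on $W^{x'}(\lambda)$, we get $Z=W^x(\lambda)_e$. The generating vector of $W^{x'}(\lambda)$ is $a^{-1}v$, which gives the statement on characters.

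(2) Give degree $1$ to all modes $a$ and to the creation modes $b$, and degree $-1$ to their conjugates. By (3.3), the leading terms of the operators from $\mathfrak a_-^x$ are multiplications by the creation modes $a$ and $b$. So the monomials in the creation modes $a^*$ are free generators. The same argument for the dual module, with the annihilation modes $b$ in degree $1$, proves cofreeness. Consequently the invariants have the character of the polynomials in the creation modes $a$. ∎

Given $x$, let $x=x_0,x_1,x_2,\dots$ be the alcoves met by a generic ray in the direction $-\rho^\vee$. The ray crosses every wall below $x$. Let $V_j(\lambda)\in\mathcal O^x$ be the twist of $V^{x_j}(\lambda)$ along $x_j\to\dots\to x_0$. Twisting the maps of Lemma 3.1 and the canonical maps $V^{x_j}(\lambda)\to W^{x_j}(\lambda)$ gives
$$V^x(\lambda)=V_0(\lambda)\to V_1(\lambda)\to V_2(\lambda)\to\dots\to W^x(\lambda).$$
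The map $V_j(\lambda)\to V_{j+1}(\lambda)$ is an isomorphism unless the wall between $x_j$ and $x_{j+1}$ is resonant. In that case we have an exact sequence
$$0\to V_j(\lambda-l\alpha)\to V_j(\lambda)\to V_{j+1}(\lambda)\to V_j(\lambda-l\alpha)\to0.\tag{3.4}$$
Indeed, the four-term sequence of Lemma 3.1 consists of free $\mathfrak u$-modules, so it splits over $\mathfrak u$ and stays exact after twisting.

**Lemma 3.3.** *On each weight space, the map $V_j(\lambda)\to W^x(\lambda)$ is bijective for large $j$.*

*Proof.* By Lemma 3.2, $B=U(\mathfrak a^{x_j}_-)v$ is a free direct summand of $W^{x_j}(\lambda)$ over $\mathfrak u\subset\mathfrak a_-^{x_j}$. Its inclusion factors through $V^{x_j}(\lambda)$. So the twist of $B$ embeds in the image of $V_j(\lambda)$. The character of this twist is that of $W^x(\lambda)$ with the factors $(1-e^{-\alpha-r\delta})^{-1}$ omitted for the walls below $x_j$. These factors do not affect a given weight if $j$ is large. This proves surjectivity, and the two modules have equal characters. ∎

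**Corollary 3.4.** *If no wall below $x$ is integral for $\lambda$, then $W^x(\lambda)\cong V^x(\lambda)$. If no wall above $x$ is integral for $\lambda$, then $W^x(\lambda)\cong V^x(\lambda)^*$.*

*Proof.* The first claim follows from Lemmas 3.1 and 3.3. In the second case, by [KK], a singular vector not proportional to $v$ would have $\mathfrak h$-weight strictly smaller than that of $v$. This contradicts Lemma 3.2(2). So the canonical map $W^x(\lambda)\to V^x(\lambda)^*$ is injective, and hence bijective. ∎

## 4 Chain complex and resonance relations

### 4.1 Lie algebra $\mathfrak g(U)$

Let $\mathfrak g(U)$ be the Lie algebra of regular $\mathfrak g$-valued functions on $U$. Take alcoves $x_1,\dots,x_n,y$ and modules $N_i\in\mathcal O^{x_i}$, $N_\infty\in\mathcal O^y$. The algebra $\mathfrak g(U)$ acts on their tensor product by Laurent expansions in $T=t-z_i$ and $T=1/t$. As in [SlV], the action at infinity is composed with the Chevalley involution of $\mathfrak g$. Thus for $N_\infty=N^*$, $\psi\in N^*$ and $Y\in\mathfrak g$ we have $(Yt^r\cdot\psi)(w)=-\psi(YT^rw)$.

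We use homology relative to the constant subalgebra $\mathfrak h$:
$$H_q(N_1,\dots,N_n;N_\infty)=H_q\big(\mathfrak g(U),\mathfrak h;\,N_1\otimes\dots\otimes N_n\otimes N_\infty\big).$$
The group $H_0$ is the space of coinvariants, and its dual is the space of conformal blocks. The standard reduction to the top components gives
$$H_0(V(\lambda_1),\dots,V(\lambda_n);V(\mu))=\mathcal V.$$

For $\alpha\in R_+$ put $d_\alpha=\sum_i\lfloor(\alpha,x_i)\rfloor-\lfloor(\alpha,y)\rfloor$. The alcoves are *balanced* if all $d_\alpha$ vanish.

**Lemma 4.1.** *For balanced alcoves and any weights, $H_\bullet(V^{x_1}(\xi_1),\dots,V^{x_n}(\xi_n);V^y(\xi_\infty))$ is concentrated in degree $0$ and has dimension $p(\xi_1+\dots+\xi_n-\xi_\infty)$.*

*Proof.* The tensor product is induced from the sum $\mathfrak B$ of the $n+1$ completed Borel subalgebras. The conditions defining $\mathfrak B$ determine a line bundle on $\mathbb P^1$ for each root. Its degree is $d_\alpha-1=-1$ for $\alpha\in R_+$, and $-d_\alpha-n=-n$ for $-\alpha$. Hence $\mathfrak g(U)\cap\mathfrak B=\mathfrak h$, and $\mathfrak g(U)+\mathfrak B$ has a complement isomorphic to $\mathfrak n_-^{\,n-1}$ as an $\mathfrak h$-module.

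By the Poincaré–Birkhoff–Witt theorem, the tensor product is induced to $\mathfrak g(U)$ from the $\mathfrak h$-module $\operatorname{Sym}(\mathfrak n_-^{\,n-1})\otimes\mathbb C_{\sum\xi_i-\xi_\infty}$. Its relative homology is the zero weight space of that $\mathfrak h$-module, placed in degree $0$. ∎

### 4.2 Invariance under twisting

**Lemma 4.2.** *Let $\mathfrak t$ be a finite-dimensional abelian subalgebra of a Lie algebra $\mathfrak l$, acting semisimply on $\mathfrak l$ and on an $\mathfrak l$-module $N$. If a locally ad-nilpotent element of $\mathfrak l$ acts bijectively on $N$, then $H_\bullet(\mathfrak l,\mathfrak t;N)=0$.*

*Proof.* The element acts bijectively on the absolute chain complex, and this action is homotopic to zero. So $H_\bullet(\mathfrak l,N)=0$. In the spectral sequence $H_\bullet(\mathfrak l,\mathfrak t;N)\otimes\wedge^\bullet\mathfrak t\Rightarrow H_\bullet(\mathfrak l,N)$, the lowest nonzero relative group would survive. ∎

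**Proposition 4.3.** *Assume that $d_\alpha\ge0$ for all $\alpha$. For a step at $z_i$ there is a natural isomorphism*
$$H_{q+1}(\dots,\Theta N_i,\dots;N_\infty)\cong H_q(\dots,N_i,\dots;N_\infty).$$
*For a step $y'\to y$ and $N\in\mathcal O^{y'}$ there is a natural isomorphism*
$$H_{q+1}(\dots;N^*)\cong H_q(\dots;(\Theta N)^*).$$

*Proof.* These are the connecting maps of (3.2) and of its dual. We must show that the homology vanishes when the localized module is inserted. Let $(\alpha,r)$ be the wall.

In the first case take $u=\prod_j(t-z_j)^{-\lfloor(\alpha,x_j)\rfloor}$, using the new alcove at $z_i$. Then $u$ has order exactly $r$ at $z_i$. Since $d_\alpha\ge0$, we have $\deg u+(\alpha,y)<0$. In the second case multiply the same product by a polynomial of degree $d_\alpha$, so that $\deg u=r$.

In both cases $e_\alpha\otimes u$ acts as a sum of commuting operators. One of them is a nonzero multiple of $e$, or of its transpose, on the localized factor. It is bijective. All the others are locally nilpotent, because they raise a degree that is bounded above on the corresponding factor. So $e_\alpha\otimes u$ is bijective, and Lemma 4.2 applies. ∎

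**Corollary 4.4.** *The homology $H_\bullet(W^{x_1}(\xi_1),\dots,W^{x_n}(\xi_n);W^y(\xi_\infty)^*)$ is the same for all balanced collections of alcoves.*

*Proof.* Two balanced collections can be brought to a common collection by raising the $x_i$ and lowering $y$. For both, the number of steps is $\sum_\alpha d_\alpha$ computed for the common collection. Apply Proposition 4.3 and Lemma 3.2. ∎

### 4.3 Main theorems

Let $\Gamma=R_+\cup\{\gamma\mid0<\gamma\le\beta\}$. Consider the following condition, imposed for all $\gamma\in\Gamma$ and $r\in\mathbb Z$:
$$(\lambda_i,\gamma)+r\kappa\in\mathbb Q\ \Longrightarrow\ r\ge0,\qquad\quad(\mu,\gamma)+r\kappa\in\mathbb Q\ \Longrightarrow\ r<0.\tag{4.1}$$
These are the signs of the resonances in [STV, Theorem 7.1] and [SlV, Section 2.3]. The condition holds at a very general point of each of those resonance hyperplanes, and it allows many resonances at once.

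**Theorem 4.5.** *Let $\kappa\notin\mathbb Q$ and assume (4.1).*

1. *Let $N_1,\dots,N_n,N_\infty\in\mathcal O$ have finite length, with $\mathfrak h$-weights in $\lambda_1+Q,\dots,\lambda_n+Q,\mu+Q$, respectively. Then $H_q(N_1,\dots,N_n;N_\infty)=0$ for $q>0$. Thus coinvariants are exact in each argument.*
2. *The kernel of $\eta$, as a map to $\mathcal H$ or to $\mathcal H(X)$, is spanned by the classes of those tensors in $V(\lambda_1)\otimes\dots\otimes V(\lambda_n)\otimes V(\mu)$ in which some factor lies in the maximal proper submodule.*
3. *The map $\eta$ induces an isomorphism*
$$H_0\big(L(\lambda_1),\dots,L(\lambda_n);L(\mu)\big)\ \cong\ \operatorname{Im}\big(\mathcal H_c(X)\to\mathcal H(X)\big).$$

Write $\operatorname{ch}L(\lambda)=\sum_\xi c_{\lambda,\xi}\operatorname{ch}V(\xi)$. The integers $c_{\lambda,\xi}$ are given by Kazhdan–Lusztig polynomials of the integral Weyl group [KT].

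**Corollary 4.6.** *Under the same assumptions,*
$$\operatorname{rank}\eta=\sum c_{\lambda_1,\xi_1}\cdots c_{\lambda_n,\xi_n}\,c_{\mu,\xi_\infty}\ p(\xi_1+\dots+\xi_n-\xi_\infty).$$
*The solutions of the KZ equations given by hypergeometric integrals over compact cycles are exactly the horizontal conformal blocks of the irreducible modules. Their monodromy representation is semisimple.*

*Proof.* The formula follows from exactness and Lemma 4.1. By [SV1], $\eta$ intertwines the KZ and Gauss–Manin connections, once $\Phi$ is multiplied by $\prod_{i<j}(z_i-z_j)^{(\lambda_i,\lambda_j)/\kappa}$. Compact cycles give all linear functions on $\mathcal H(X)$, so the second claim is dual to part (2). The local system in part (3) is a subquotient of the intersection cohomology of the fibers $\overline X$. The latter is semisimple by the decomposition theorem [M]. ∎

For example, let $\mathfrak g=\mathfrak{sl}_2$. Each reducible module among the $n+1$ Verma modules has a Malikov–Feigin–Fuchs vector, $F_{12}(l,a,\kappa)v$ at a finite point or $F_{21}(l,a,\kappa)v$ at infinity, in the notation of [SlV]. The submodules generated by these vectors give all relations. The rank of $\eta$ is the coefficient of $q^m$ in $(1-q)^{1-n}\prod(1-q^l)$, the product being over the reducible modules. The relations of [SV2, SlV] have $m=l=1$.

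We turn to arbitrary weights $\lambda_i$. Let $\kappa\notin\mathbb Q_{\le0}$, and assume that infinity is non-resonant:
$$(\mu,\gamma)\notin\mathbb Q+\mathbb Z\kappa\qquad\text{for }\gamma\in\Gamma.\tag{4.2}$$
By Corollary 3.4, $V^y(\mu)\cong W^y(\mu)\cong W^y(\mu)^*$ for every alcove $y$. Choose an integer $s\ge0$ such that
$$\text{no wall above }x=o+s\rho^\vee\text{ is resonant for any }\lambda_i-\gamma,\quad0\le\gamma\le\beta.\tag{4.3}$$
By (3.1), every large $s$ will do. Put $y=o+ns\rho^\vee$.

Let $Y_i\in\mathcal O^x$ be the twisted Verma module $V_j(\lambda_i)$ with $x_j=o$. It is the twist of $V(\lambda_i)$. The balanced collections $(o,\dots,o;o)$ and $(x,\dots,x;y)$ both lead to $(x,\dots,x;o)$ in the same number of steps. Hence Proposition 4.3 gives an isomorphism
$$\mathcal V\cong H_0(Y_1,\dots,Y_n;V^y(\mu)).\tag{4.4}$$

**Theorem 4.7.** *Let $\kappa\notin\mathbb Q_{\le0}$ and assume (4.2). Let $K_i=\ker\big(Y_i\to W^x(\lambda_i)\big)$. Under (4.4), the kernel of $\eta\colon\mathcal V\to\mathcal H$ is the sum of the images of the spaces*
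$$H_0(Y_1,\dots,K_i,\dots,Y_n;V^y(\mu)),\qquad i=1,\dots,n.$$
*If the diagonals are non-resonant, the map $\mathcal V\to\mathcal H(X)$ has the same kernel.*

If (4.3) holds with $s=0$, then $K_i$ is a submodule of the ordinary Verma module $V(\lambda_i)$. For $\mathfrak{sl}_2$ this is so when $\kappa>0$ and the numbers $(\lambda_i,\alpha)$ are real and at most $\kappa-1$.

**Remark.** Condition (4.1) cannot be omitted from Theorem 4.5. Take $\mathfrak{sl}_2$, $n=2$, $m=0$, $(\lambda_1,\alpha)=k$ and $\lambda_2\ne0$. The vector $eT^{-1}v_1$ is singular. Applying $e/(t-z_1)$ to $v_1\otimes fv_2\otimes v_\infty$ shows that the coinvariants of the irreducible modules vanish, whereas $\eta$ has rank $1$.

**Remark.** Resonant diagonals can produce further relations in $\mathcal H(X)$. Take $\mathfrak{sl}_2$, $\kappa=n=m=2$ and generic weights. All three Verma modules are irreducible and $\dim\mathcal V=1$. But $\mathcal V\to\mathcal H(X)$ factors through the exterior square of the one-dimensional twisted cohomology of $U$, so it is zero. For this reason Theorem 4.7 is stated for $\mathcal H$.

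## 5 Proof of Theorem 4.5

### 5.1 Homomorphism to the de Rham cohomology

In this subsection $\kappa\ne0$ and the weights are arbitrary.

**Lemma 5.1.** *The map $\eta$ factors as*
$$\mathcal V\longrightarrow H_0\big(W(\lambda_1),\dots,W(\lambda_n);W(\mu)^*\big)\xrightarrow{\ \iota\ }\mathcal H,$$
*where the first arrow is induced by the canonical maps of Verma modules. The image of $\iota$ contains the class of $g\,\omega(\varphi)$ for every $\varphi\in M^*[\mu]$ and every regular function $g$ on $U^m$ invariant under the permutations preserving $c$.*

*Proof.* We recall the screening construction [ATY], [FFR], [F, Chapter 7]. The screening currents are $S_j(t)=e^R_j(t)E_j(t)$. Here $e_j^R(t)$ are the currents of the right action of $\mathfrak n$, built from $a,a^*$, and $E_j(t)$ is the bosonic vertex operator of charge $-\alpha_j$. They satisfy
$$[e_iT^r,S_j(t)]=0,\qquad[f_iT^r,S_j(t)]=\delta_{ij}\,C_j\,\frac d{dt}\big(t^rE_j(t)\big)\tag{5.1}$$
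with constants $C_j$. For $w=w_1\otimes\dots\otimes w_n\otimes\psi$, let $w_i(z)$ be the free field vertex operator of $w_i$, and define $R_w$ by
$$\big\langle\psi,\ w_1(z_1)\cdots w_n(z_n)\,S_{c(1)}(t_1)\cdots S_{c(m)}(t_m)\,|0\rangle\big\rangle=\prod_{i<j}(z_i-z_j)^{(\lambda_i,\lambda_j)/\kappa}\ \Phi\,R_w(t).$$
The function $R_w$ is regular on $X$, and the form $R_w\,dt_1\wedge\dots\wedge dt_m$ is skew.

The top component of $W(\lambda_i)$ is the contragradient $\mathfrak g$ Verma module. If $w=\varphi\otimes\psi$, with $\varphi\in M^*[\mu]$ and $\psi$ the highest weight vector, then this form equals $\omega(\varphi)$ for a suitable normalization of the $S_j$, see [ATY, FFR].

Two currents $e^R$ have at most a simple pole with each other, and the residue is again such a current. Expanding in partial fractions, one variable at a time, we write $R_w$ as a sum of regular functions on $U^m$ multiplied by products $\prod(t_a-t_b)^{-1}$ over the edges of forests. So the form lies in $\Omega^m$.

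Suppose that $w$ is in the image of $e_i\otimes u$ or $f_i\otimes u$. By (5.1) and the residue theorem, the form is then $\partial$-exact. Its primitive is a sum of matrix elements in which one $S_i(t_a)dt_a$ is replaced by a multiple of $u(t_a)E_i(t_a)$. The primitive lies in $\Omega^{m-1}$ by the same argument. The elements $e_i\otimes u$ and $f_i\otimes u$ generate $\mathfrak g(U)$, so we obtain $\iota$. On top components $V(\lambda_i)\to W(\lambda_i)$ is the Shapovalov map, which gives the factorization of $\eta$.

Finally, apply polynomials in the bosonic creation modes to the factors of $\varphi\otimes\psi$. By Wick's formula this multiplies $\omega(\varphi)$ by a polynomial in the power sums
$$\sum_{c(a)=j}(t_a-z_i)^{-r},\qquad\sum_{c(a)=j}t_a^r,\qquad r>0.$$
The highest homogeneous part of that polynomial can be prescribed arbitrarily. By induction on the degree we obtain all polynomials in the power sums, that is, all invariant $g$. ∎

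### 5.2 Reversing the signs of the resonances

Assume now that $\kappa\notin\mathbb Q$ and that (4.1) holds.

**Lemma 5.2.** *There are coweights $\nu_1,\dots,\nu_n$, with sum $\nu$, such that for $\gamma\in\Gamma$ and $r\in\mathbb Z$*
$$(\lambda_i,\gamma)+r\kappa\in\mathbb Q\ \Longrightarrow\ (\nu_i,\gamma)>r,\qquad\quad(\mu,\gamma)+r\kappa\in\mathbb Q\ \Longrightarrow\ (\nu,\gamma)<r.$$

*Proof.* Choose a $\mathbb Q$-linear map $\ell\colon\mathbb C\to\mathbb Q$ with $\ell(1)=0$ and $\ell(\kappa)=-1$. Define rational vectors $\theta_i$ by $(\theta_i,\gamma)=\ell((\lambda_i,\gamma))$ for $\gamma\in Q$. In the first case $(\theta_i,\gamma)=r\ge0$. In the second case $(\sum\theta_i,\gamma)=r\le-1$.

Take a rational $\varepsilon>0$ with $n\varepsilon(\rho^\vee,\gamma)\le\frac12$ on $\Gamma$. Put $\nu_i=N(\theta_i+\varepsilon\rho^\vee)$, where the integer $N\ge4$ clears all denominators. Then $(\nu_i,\gamma)>Nr\ge r$ in the first case, and $(\nu,\gamma)\le N(r+\frac12)\le2r<r$ in the second. ∎

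**Proposition 5.3.** *Let $\xi_i\in\lambda_i+Q$ and $\xi_\infty\in\mu+Q$. Then $H_\bullet(V(\xi_1)^*,\dots,V(\xi_n)^*;V(\xi_\infty)^*)$ is concentrated in degree $0$ and has dimension $p(\sum\xi_i-\xi_\infty)$.*

*Proof.* By (4.1), the integral walls of $\xi_i$ lie below $o$ and those of $\xi_\infty$ lie above $o$. By Corollary 3.4, the modules in question are $W(\xi_1),\dots,W(\xi_n),W(\xi_\infty)^*$.

By Corollary 4.4 we may pass to the balanced alcoves $x_i=o-\nu_i$, $y=o-\nu$. By Lemma 5.2, the integral walls of $\xi_i$ lie above $x_i$ and those of $\xi_\infty$ lie below $y$. Hence $W^{x_i}(\xi_i)\cong V^{x_i}(\xi_i)$ and $W^y(\xi_\infty)^*\cong V^y(\xi_\infty)$. Apply Lemma 4.1. ∎

### 5.3 End of the proof

An irreducible module is the quotient of a Verma module by a submodule whose composition factors have lower, linked highest weights. Chains of linked weights have length bounded by the order of the finite Weyl group. By Lemma 4.1 and induction, the groups $H_q$ in part (1) vanish for all $q$ above a fixed bound.

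Suppose that part (1) fails, and let $q>0$ be the largest degree in which one of these groups is nonzero. Then $H_q$ is nonzero on some collection of irreducible modules, and it is left exact in each argument. Since $L(\xi)\subset V(\xi)^*$, this contradicts Proposition 5.3. Part (1) is proved.

By Proposition 5.3, the source of $\iota$ has dimension $p(\beta)$. For the weights $\lambda_i+\kappa\nu_i$, an integer value of $r_i(\gamma)$ has the form $r-(\nu_i,\gamma)$, and an integer value of $r_\infty(\gamma)$ has the form $(\nu,\gamma)-r$, with $r$ as in Lemma 5.2. All these values are negative. By Lemmas 2.2 and 5.1, the image of $\iota$ has dimension at least $p(\beta)$, even in $\mathcal H(X)$. So $\iota$ is injective as a map to either $\mathcal H$ or $\mathcal H(X)$.

The first arrow of Lemma 5.1 is the composition
$$\mathcal V\to H_0\big(L(\lambda_1),\dots,L(\lambda_n);L(\mu)\big)\to H_0\big(V(\lambda_1)^*,\dots,V(\lambda_n)^*;V(\mu)^*\big).$$
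The first map here is surjective, with the kernel described in part (2). The second is injective by part (1). This proves part (2).

Condition (4.1) implies the assumptions of Lemma 2.3, and part (3) follows. ∎

## 6 Proof of Theorem 4.7

### 6.1 Reduction to a statement on modules

Fix $x,y$ as in Section 4.3, and write $F_q(N_1,\dots,N_n)=H_q(N_1,\dots,N_n;V^y(\mu))$. Taking total complexes extends $F_\bullet$ to the bounded derived category $D^b(\mathcal O^x)$ in each argument.

We use the alcoves $x_j$ and the modules $V_j(\zeta)$ of Section 3.4. Call $j$ *special* if $x_j$ is a translate of $x$ by an integer multiple of $\rho^\vee$.

**Lemma 6.1.** *If at most one of $j_1,\dots,j_n$ is not special, then $F_\bullet(V_{j_1}(\zeta_1),\dots,V_{j_n}(\zeta_n))$ is concentrated in degree $0$ and has dimension $p(\sum\zeta_i-\mu)$. The homology $F_\bullet(W^x(\zeta_1),\dots,W^x(\zeta_n))$ is concentrated in degree $0$ and has at most this dimension.*

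*Proof.* Suppose that $j_2,\dots,j_n$ are special. Then some translate $y'$ of $x_{j_1}$ makes $(x_{j_1},\dots,x_{j_n};y')$ balanced. This collection and $(x,\dots,x;y)$ lead to $(x,\dots,x;y')$ in the same number of steps. Apply Proposition 4.3 and Lemma 4.1.

The second claim follows from Lemma 3.3, since homology commutes with direct limits. ∎

By Corollary 4.4 and Lemma 6.1, the source of $\iota$ has dimension at most $p(\beta)$. By (4.2), Lemma 2.2 applies with all $\nu_i$ equal to a large multiple of $\rho^\vee$. So $\iota$ is injective. It remains injective as a map to $\mathcal H(X)$ if the diagonals are non-resonant.

The isomorphisms of Proposition 4.3 are natural. Hence (4.4) identifies $\ker\eta$ with the kernel of
$$F_0(Y_1,\dots,Y_n)\to F_0\big(W^x(\lambda_1),\dots,W^x(\lambda_n)\big).\tag{6.1}$$
The submodules $K_i$ clearly contribute to this kernel. We must show that they span it.

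The functor $F_0$ is not exact on $\mathcal O^x$ in general. We will construct other abelian categories on which it is exact.

### 6.2 Extensions

Let $\Lambda_i=\{\lambda_i-\gamma\mid0\le\gamma\le\beta\}$. For $N\in\mathcal O^x$ we have
$$\operatorname{Ext}^q(V^x(\xi),N)=H^q(\widehat{\mathfrak n}^x,N)[\hat\xi-\sigma_x],\tag{6.2}$$
whether Ext is taken in $\mathcal O^x$ or in the category of all weight modules [RW]. The cochain complex on the right is finite-dimensional.

**Lemma 6.2.** *Let $\xi\in\Lambda_i$ and $\zeta\le\lambda_i$.*

1. *If $N$ is $V_j(\zeta)$ or $W^x(\zeta)$, then $\operatorname{Ext}^\bullet(V^x(\xi),N)=0$ unless $\xi\le\zeta$.*
2. *The space $\operatorname{Ext}^\bullet(V^x(\xi),W^x(\zeta))$ is zero for $\xi\ne\zeta$, and is $\mathbb C$ in degree $0$ for $\xi=\zeta$.*

*Proof.* (1) If $B$ has finite-dimensional weight spaces, then $\operatorname{Ext}^\bullet(A,B)$ is dual to the homology of $\widehat{\mathfrak g}$, relative to its Cartan subalgebra, with coefficients in $A\otimes B^\vee$. Here $B^\vee$ is the graded dual with the usual action.

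Take $A=V^x(\xi)$ and a step from $x$. The element $e$ is bijective on $A_e\otimes N^\vee$ and on $\Theta A\otimes(N_e)^\vee$, being bijective on one factor and locally nilpotent on the other. By Lemma 4.2 and (3.2),
$$\operatorname{Ext}^q(A,N)\cong\operatorname{Ext}^{q+1}(\Theta A,N)\cong\operatorname{Ext}^q(\Theta A,\Theta N).$$
By (4.3) and Lemma 3.1, $\Theta A$ is again a Verma module.

Repeat this to reach the alcove $x+\nu$, where $\nu$ is any dominant coweight. The twist of $N$ has the character of $V^{x+\nu}(\zeta)$. If Ext is nonzero, (6.2) shows that $\hat\zeta-\hat\xi$ has nonnegative $(x+\nu)$-degree. So $(\zeta-\xi,\nu)$ is bounded below on dominant coweights, and $\xi\le\zeta$.

(2) Apply the Hochschild–Serre spectral sequence for the subalgebra $\mathfrak a^x_+\subset\widehat{\mathfrak n}^x$. By cofreeness, its first page has the character of
$$\wedge^\bullet(\widehat{\mathfrak n}^x/\mathfrak a_+^x)^*\otimes W^x(\zeta)^{\mathfrak a_+^x}.$$
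By Lemma 3.2, all $\mathfrak h$-weights here are strictly greater than that of $v$, except on the line spanned by $1\otimes v$. Thus Ext vanishes unless $\xi\ge\zeta$, and equals $\mathbb C$ in degree $0$ for $\xi=\zeta$. Combine this with (1). ∎

### 6.3 Approximation by Verma modules

Let $\mathcal T_i\subset D^b(\mathcal O^x)$ be the triangulated subcategory generated by the $V^x(\xi)$, $\xi\in\Lambda_i$. Call an object $C$ *negligible* for the index $i$ if it has two properties:

- $\operatorname{Hom}(\mathcal T_i,C)=0$;
- $F_\bullet$ vanishes when $C$ is the $i$-th argument and every other argument, with number $i'$, is of the form $V_j(\zeta)$ with $j$ special and $\zeta\le\lambda_{i'}$.

Negligible objects form a triangulated subcategory. The vanishing of $F_\bullet$ persists if some of the other arguments are objects of $\mathcal T_{i'}$. By passing to direct limits, it also persists if some are modules $W^x(\zeta)$ with $\zeta\le\lambda_{i'}$.

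**Lemma 6.3.** *Let $\zeta\le\lambda_i$, and let $N$ be $V_j(\zeta)$ or $W^x(\zeta)$. There is a morphism $N^\flat\to N$ with $N^\flat\in\mathcal T_i$ and negligible cone.*

*Proof.* There are no nonzero morphisms from $\mathcal T_i$ to negligible objects. Hence the objects $N$ admitting such a morphism form a triangulated subcategory, and $N\mapsto N^\flat$ is a triangulated functor on it.

If $\zeta\notin\Lambda_i$, then $V_j(\zeta)$ is negligible by Lemmas 6.2(1) and 6.1, since the relevant values of $p$ are zero. So the subcategory contains $V_0(\zeta)$ for all $\zeta\le\lambda_i$. By (3.4) and induction on $j$, it contains all $V_j(\zeta)$.

If $\kappa$ is irrational, $\zeta$ has only finitely many resonant walls. If $\kappa$ is positive rational, the number $l$ in (3.1) tends to infinity with $r$. In both cases, for large $j$, every resonant wall below $x_j$ has $\zeta-l\alpha\notin\Lambda_i$. By (3.4), the cones of $V_j(\zeta)\to V_{j'}(\zeta)$ are then negligible for all $j'>j$.

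Both $F_\bullet$ and the groups (6.2) commute with the limit of Lemma 3.3. So the cone of $V_j(\zeta)\to W^x(\zeta)$ is negligible. ∎

Replacing the arguments one at a time, we see that $F_\bullet(N_1^\flat,\dots,N_n^\flat)=F_\bullet(N_1,\dots,N_n)$ if each $N_i$ is $Y_i$ or a module $W^x(\zeta)$ with $\zeta\in\Lambda_i$.

### 6.4 End of the proof

By (6.2), the Verma modules $V^x(\xi)$, $\xi\in\Lambda_i$, ordered compatibly with their affine highest weights, form a full exceptional collection in $\mathcal T_i$. By Lemma 6.2(2), the objects $W^x(\xi)^\flat$ form the dual collection.

We use the $t$-structure attached to such a pair [B, Proposition 1]. Its part $\mathcal T_i^{\le0}$ is generated under extensions by the $V^x(\xi)[q]$ with $q\ge0$. Its part $\mathcal T_i^{\ge0}$ is generated under extensions by the $W^x(\xi)^\flat[-q]$ with $q\ge0$. Let $\mathcal C_i$ be the heart. Lemma 6.1 gives
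$$F_q=0\ \text{ on }\ \prod_i\mathcal T_i^{\le0}\ \text{ for }q<0,\qquad F_q=0\ \text{ on }\ \prod_i\mathcal T_i^{\ge0}\ \text{ for }q>0.\tag{6.3}$$
In particular, $F_0$ is exact in each argument on $\mathcal C_1\times\dots\times\mathcal C_n$.

We claim that $Y_i^\flat\in\mathcal C_i$. By (3.4), the cone of $V_j(\zeta)\to V_{j+1}(\zeta)$ is either zero or an extension of $V_j(\zeta-l\alpha)$ and $V_j(\zeta-l\alpha)[1]$. By induction, all $V_j(\zeta)^\flat$ lie in $\mathcal T_i^{\le0}$. They also lie in $\mathcal T_i^{\ge0}$, because negative Ext groups between modules vanish. This proves the claim.

Let $J_i$ and $I_i$ be the kernel and the image, in the abelian category $\mathcal C_i$, of the morphism
$$Y_i^\flat\to\tau^{\le0}\,W^x(\lambda_i)^\flat.$$
The cone of $I_i\to W^x(\lambda_i)^\flat$ lies in $\mathcal T_i^{\ge0}$. Applying (6.3) one argument at a time, we find that
$$F_0(I_1,\dots,I_n)\to F_0\big(W^x(\lambda_1)^\flat,\dots,W^x(\lambda_n)^\flat\big)$$
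is injective. So the kernel of (6.1) equals the kernel of $F_0(Y_1^\flat,\dots,Y_n^\flat)\to F_0(I_1,\dots,I_n)$. By exactness, this is the sum of the images of the spaces $F_0(Y_1^\flat,\dots,J_i,\dots,Y_n^\flat)$.

It remains to return from the complexes $J_i$ to submodules. Since $J_i\in\mathcal T_i^{\le0}$, it has no ordinary cohomology in positive degrees. Hence the morphism $J_i\to Y_i^\flat\to Y_i$ factors through the ordinary cohomology module $H^0(J_i)$. Its composition with $Y_i\to W^x(\lambda_i)$ is zero, so it factors through $K_i$. Therefore the kernel of (6.1) is contained in the sum of the images of the spaces $F_0(Y_1,\dots,K_i,\dots,Y_n)$. This completes the proof of Theorem 4.7. ∎
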